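\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,mathrsfs,theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theorembodyfont{\rmfamily} \newtheorem{remark}{Remark}}
{\theorembodyfont{\rmfamily} \newtheorem{definition}{Definition}}
\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\A{\mathscr{A}}
\def\elle{\mathscr{L}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\lan{\langle}
\def\ran{\rangle}

\title{A short proof of the Cialdea--Maz'ya criterion for
$L^{p}$-dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small {\bf Abstract.}
We give a short proof of the following theorem of Cialdea and Maz'ya.
If $\A$ is a matrix of complex measures and $\Im\A$ is symmetric, the
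Dirichlet problem for $\nabla^{t}(\A\nabla)$ is $L^{p}$-dissipative
exactly when
$|p-2|\,|\lan\Im\A\xi,\xi\ran|\leq 2\sqrt{p-1}\,\lan\Re\A\xi,\xi\ran$
for all $\xi\in\R^{n}$. Sufficiency follows from a polarization
identity. Necessity follows by inserting explicit test functions
directly into the definition. The proof needs no auxiliary form, no
regularization of singular powers and no minimization.}

\smallskip

{\small {\bf R\'esum\'e.}
Nous donnons une preuve courte du crit\`ere de dissipativit\'e $L^{p}$
de Cialdea et Maz'ya pour $\nabla^{t}(\A\nabla)$, lorsque $\A$ est une
matrice de mesures complexes \`a partie imaginaire sym\'etrique. La
suffisance r\'esulte d'une identit\'e de polarisation. La
n\'ecessit\'e s'obtient en portant des fonctions test explicites
directement dans la d\'efinition.}

\section{Introduction}

Dissipativity is the property which links a differential operator to
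the $L^{p}$-contractivity of its semigroup; general accounts can be
found in \cite{pazy,ouhabaz,CMbook}. For second order operators with
real coefficients the subject goes back at least to \cite{MS}. For
complex coefficients the case $p=\infty$ was treated in
\cite{KM,ABBO}.

For $1<p<\infty$, Cialdea and Maz'ya \cite[Theorem 1]{CM} studied the
operator $\nabla^{t}(\A\nabla)$, where $\nabla^{t}$ is the divergence,
through the form
\begin{equation}\label{eq:form}
\elle(u,w)=\int_{\Omega}\lan\A\nabla u,\nabla w\ran .
\end{equation}
They allowed the entries of $\A$ to be complex measures and showed
that, when $\Im\A$ is symmetric, the $L^{p}$-dissipativity of $\elle$
is equivalent to
\begin{equation}\label{eq:cond}
|p-2|\,|\lan\Im\A\xi,\xi\ran|\leq 2\sqrt{p-1}\,\lan\Re\A\xi,\xi\ran
\qquad\text{for all }\xi\in\R^{n}.
\end{equation}

Their proof begins by passing to an auxiliary form in the variable
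$v=|u|^{(p-2)/2}u$. The inverse substitution is singular at the zeros
of $v$, so this step requires a regularization, together with a
duality argument for $p<2$. Necessity is then obtained from a second
regularization, with the phase
$\frac{\mu}{2}\log(\varrho^{2}+\varepsilon)$, followed by an
oscillating choice of $\varrho$ and a discriminant argument in $\mu$.
Sufficiency is obtained from the Lagrange system of a constrained
minimum problem.

The auxiliary form is used again in the extensions to systems
\cite{CMsys} and to functional dissipativity \cite{CMfun}. For bounded
uniformly elliptic coefficients, Carbonaro and Dragi\v{c}evi\'c
\cite{CD} expressed the criterion in terms of $p$-ellipticity and
proved its semigroup version on arbitrary open sets. Related results
are due to Dindo\v{s} and Pipher \cite{DP} and to Egert \cite{egert};
see also the survey \cite{CMsur}.

The purpose of this note is to prove the criterion in its original
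generality, directly from the definition. The main observation is that
one can test the form on cut-off versions of the four smooth functions
$$
(2+\cos t\lan\xi,x\ran)^{z},\qquad (2+\sin t\lan\xi,x\ran)^{z},
\qquad z=\frac{2}{p}\left(1\pm i\sqrt{p-1}\right).
$$
The terms of order $t^{2}$ give exactly \eqref{eq:cond}. The bases stay
away from zero and the cut-off is kept outside the complex power, so
nothing has to be regularized. This removes the auxiliary form, both
limits in $\varepsilon$, the passage to the adjoint matrix and the
discriminant argument. In the opposite direction, a polarization
identity takes the place of the minimum problem.

Several ingredients are borrowed. A phase proportional to the logarithm
of the modulus, and the addition of a sine and a cosine inequality,
both appear in \cite[proof of Corollary 1]{CM}. Perturbations of a
large constant are used as test functions for the auxiliary form in
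\cite[Section 3]{CMsys}. The symmetric version of the definition given
below is noted in \cite[Section 3]{CMsur}. Splitting $u^{-1}\nabla u$
into real and imaginary parts is classical (cf.\ \cite[p.~215]{pazy}).
The resulting pointwise approach to sufficiency is that of
\cite{CD,egert}, and Lemma \ref{lem:id} below makes explicit an
algebraic equivalence known from \cite[Remark 1]{CM} and
\cite[Proposition 5.18]{CD}. None of these results is assumed here.

Section \ref{sec:prel} contains the definitions and the polarization
identity. The criterion is proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

Throughout, $\Omega\subset\R^{n}$ is open, $1<p<\infty$ and
$p'=p/(p-1)$. The spaces $C_{0}(\Omega)$ and $C_{0}^{1}(\Omega)$
consist of the compactly supported complex functions on $\Omega$ of
class $C^{0}$ and $C^{1}$ respectively. We write
$\lan\xi,\eta\ran=\sum_{h}\xi_{h}\overline{\eta}_{h}$.

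The entries $a^{hk}$ of the $n\times n$ matrix $\A$ belong to
$(C_{0}(\Omega))^{*}$, that is, they are complex Radon measures. Real
and imaginary parts of matrices are taken entry by entry. The form
\eqref{eq:form} is defined for $u,w\in C_{0}^{1}(\Omega)$.

\begin{definition}[\cite{CM}]
We call $\elle$ \textit{$L^{p}$-dissipative} when every
$f\in C_{0}^{1}(\Omega)$ satisfies
$$
\Re\elle(f,|f|^{p-2}f)\geq0\quad(p\geq2),\qquad
\Re\elle(|f|^{p'-2}f,f)\geq0\quad(1<p<2).
$$
\end{definition}

The maps $\zeta\mapsto|\zeta|^{p-2}\zeta$ and
$\zeta\mapsto|\zeta|^{p'-2}\zeta$ of $\C$, both equal to $0$ at $0$,
are inverse to each other. The first is $C^{1}$ if $p\geq2$, the second
if $p\leq2$. In both cases, therefore, the definition says that
\begin{equation}\label{eq:pairs}
\Re\elle(u,w)\geq0\quad\text{whenever }u,w\in C_{0}^{1}(\Omega)
\text{ and }w=|u|^{p-2}u .
\end{equation}

For a matrix $M$ of numbers, functions or measures we put
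$$
M_{\pm}=\Re M\pm\gamma\Im M,\qquad\text{where}\quad
\gamma=\frac{2-p}{2\sqrt{p-1}}\,.
$$
In \eqref{eq:cond} the symbol $|\lan\Im\A\xi,\xi\ran|$ stands for the
total variation measure. Two real measures satisfy $|\nu|\leq\lambda$
if and only if $\lambda+\nu\geq0$ and $\lambda-\nu\geq0$. Hence
\eqref{eq:cond} is the same as
\begin{equation}\label{eq:pm}
\lan\A_{+}\xi,\xi\ran\geq0\quad\text{and}\quad
\lan\A_{-}\xi,\xi\ran\geq0\qquad\text{for all }\xi\in\R^{n}.
\end{equation}

\begin{lemma}\label{lem:id}
Let $M\in\C^{n\times n}$ have symmetric imaginary part. If
$X,Y\in\R^{n}$ and $\xi_{\pm}=\sqrt{p-1}\,X\pm Y$, then
\begin{equation}\label{eq:id}
\Re\lan M(X+iY),(p-1)X+iY\ran=
\tfrac12\lan M_{+}\xi_{+},\xi_{+}\ran+
\tfrac12\lan M_{-}\xi_{-},\xi_{-}\ran .
\end{equation}
\end{lemma}

\begin{proof}
Write $M=R+iS$ with $R$ and $S$ real. Since
$\lan SY,X\ran=\lan SX,Y\ran$ and $2\gamma\sqrt{p-1}=2-p$, each side
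expands to $(p-1)\lan RX,X\ran+\lan RY,Y\ran+(2-p)\lan SX,Y\ran$.
\end{proof}

\section{The operator $\nabla^{t}(\A\nabla u)$}\label{sec:main}

\begin{theorem}[Cialdea and Maz'ya]\label{th:main}
Suppose that $a^{hk}\in(C_{0}(\Omega))^{*}$ and that $\Im\A$ is
symmetric. Then condition \eqref{eq:cond} is necessary and sufficient
for the form \eqref{eq:form} to be $L^{p}$-dissipative.
\end{theorem}

\begin{proof}
We show that \eqref{eq:pairs} and \eqref{eq:pm} are equivalent.

\textit{Sufficiency.} Assume \eqref{eq:pm}, and let $M(x)$ be the
Radon--Nikodym density of $\A$ with respect to
$m=\sum_{h,k}|a^{hk}|$. Outside one $m$-null set, $\Im M(x)$ is
symmetric and $\lan M_{\pm}(x)\xi,\xi\ran\geq0$ for all rational $\xi$,
hence for all $\xi\in\R^{n}$. At such a point $x$ the expression
\eqref{eq:id} is nonnegative for all $X,Y$. Given $u,w$ as in
\eqref{eq:pairs}, we claim that
\begin{equation}\label{eq:point}
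\Re\lan M\nabla u,\nabla w\ran\geq0\quad\text{at }x .
\end{equation}

If $u(x)\neq0$, write $u^{-1}\nabla u=X+iY$ with $X,Y$ real. Then
$\nabla\log|u|=X$, so that $w^{-1}\nabla w=(p-1)X+iY$. As
$u\overline{w}=|u|^{p}$, the left-hand side of \eqref{eq:point} is
$|u|^{p}$ times \eqref{eq:id}.

If $u(x)=0$, then $\nabla w(x)=0$ for $p>2$, because $|w|=|u|^{p-1}$,
and $\nabla u(x)=0$ for $p<2$, because $|u|=|w|^{p'-1}$. For $p=2$ we
apply \eqref{eq:id} with $X+iY=\nabla u=\nabla w$.

This proves \eqref{eq:point}, and integration with respect to $m$ gives
\eqref{eq:pairs}.

\medskip

\textit{Necessity.} Assume \eqref{eq:pairs}. Fix $\xi\in\R^{n}$, a
nonnegative $\psi\in C_{0}^{1}(\Omega)$ and one of the two numbers
$z=\frac2p(1\pm i\sqrt{p-1})$. Note that
\begin{equation}\label{eq:z}
z(2-z)=\frac{4}{p^{2}}\left(1\pm i\sqrt{p-1}\right)
\left(p-1\mp i\sqrt{p-1}\right)=\frac{8}{pp'}\,(1\mp i\gamma).
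\end{equation}
For $t\geq1$ let $g(x)$ be either $2+\cos t\lan\xi,x\ran$ or
$2+\sin t\lan\xi,x\ran$, and set
$$
u=\psi^{p'}g^{z},\qquad w=\psi^{p}g^{2-\overline{z}} .
$$
Both functions are in $C_{0}^{1}(\Omega)$, because $p,p'>1$ and
$1\leq g\leq3$. Moreover $w=|u|^{p-2}u$, because $p'(p-1)=p$ and
$(p-2)\Re z+z=2-\overline{z}$.

Uniformly in $x$, as $t\to\infty$, we have $\nabla g=O(t)$ and
$$
\nabla u=z\,\psi^{p'}g^{z-1}\nabla g+O(1),\qquad
\nabla\overline{w}=(2-z)\,\psi^{p}g^{1-z}\nabla g+O(1).
$$
All the terms vanish outside the support of $\psi$, on which the
measures $|a^{hk}|$ are finite. The powers of $g$ cancel in the product
of the leading terms, and so
$$
\elle(u,w)=z(2-z)\int_{\Omega}\psi^{p+p'}\lan\A\nabla g,\nabla g\ran
+O(t).
$$
Since $\nabla g$ is real and $\Re[(1\mp i\gamma)\A]=\A_{\pm}$, it
follows from \eqref{eq:pairs} and \eqref{eq:z} that
$$
0\leq\int_{\Omega}\psi^{p+p'}\lan\A_{\pm}\nabla g,\nabla g\ran+O(t).
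$$
For the two choices of $g$, the gradient is
$-t\xi\sin t\lan\xi,x\ran$ and $t\xi\cos t\lan\xi,x\ran$. We add the
two inequalities, divide by $t^{2}$ and let $t\to\infty$, obtaining
$$
\int_{\Omega}\psi^{p+p'}\lan\A_{\pm}\xi,\xi\ran\geq0 .
$$
Every nonnegative $\varphi\in C_{0}(\Omega)$ is a uniform limit of
functions $\psi^{p+p'}$ supported in a fixed compact subset of
$\Omega$: take for $\psi$ the mollifications of $\varphi^{1/(p+p')}$.
Thus \eqref{eq:pm} holds.
\end{proof}

\begin{remark}
The two exponents can be read off from Lemma \ref{lem:id}. For
$u=g^{z}$ with $g>0$ we have $X+iY=z\nabla\log g$, and therefore
$$
\xi_{\pm}=\left(\sqrt{p-1}\,\Re z\pm\Im z\right)\nabla\log g .
$$
The choice $\Im z=\pm\sqrt{p-1}\,\Re z$ annihilates one of the two
terms on the right of \eqref{eq:id} and isolates the other. The choice
$\Re z=2/p$ makes the powers of $g$ cancel.
\end{remark}

\begin{remark}
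The symmetry of $\Im\A$ was not used in the proof of necessity. That
proof also applies to the form
$$
\int_{\Omega}\bigl(\lan\A\nabla u,\nabla w\ran
-\lan{\bf b}\nabla u,w\ran+\lan u,\overline{\bf c}\nabla w\ran
-a\lan u,w\ran\bigr)
$$
with $b_{j},c_{j}\in(C_{0}(\Omega))^{*}$ and
$a\in(C_{0}^{1}(\Omega))^{*}$. Indeed, the functions $u$, $w$ and
$u\overline{w}=\psi^{p+p'}g^{2}$ are $O(1)$ and their gradients are
$O(t)$, so the additional terms are $O(t)$. Hence \eqref{eq:cond} is
necessary for the $L^{p}$-dissipativity of every such form, as stated
in \cite[Remark 2]{CM}.
\end{remark}

\end{document}
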